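# The geometric exceptional set for Fano threefolds of Picard rank one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the covering families of anticanonical conics on all smooth Fano threefolds of Picard rank one, with no generality assumption. With six explicit exceptions, the parameter surface has irregularity at least three or is of general type. We deduce that a Fano threefold of Picard rank one over a number field has non-dense geometric exceptional set unless it belongs to one of nine types. The Bombieri–Lang conjecture excludes two of these.

In the other direction, we prove potential density of the geometric exceptional set for every threefold of genus 12, every special Gushel–Mukai threefold, and every non-split threefold of type No. 2–21. After a finite extension, the closed-set form of the Manin–Peyre conjecture fails for all of them.

## Introduction

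Let $X$ be a Fano variety over a number field $F$. The conjecture of Manin and Peyre [FMT89, Pey95] gives an asymptotic formula for the number of rational points of bounded anticanonical height, once an exceptional set has been discarded. In its first form, the conjecture allowed only a proper closed subset to be discarded. Batyrev and Tschinkel [BT96] showed that this is too little, and Peyre [Pey03] proposed allowing thin sets. Lehmann, Sengupta and Tanimoto [LST22] then defined a specific thin set $Z(X)$, the *geometric exceptional set*, which should play this role. Conjecturally, the first form is therefore correct whenever $Z(X)$ is not Zariski dense.

Gao [Gao26] recently described $Z(X)$ for smooth Fano threefolds. When the Picard rank $\rho_F(X)$ is one, density can come only from *anticanonical conics*, that is, rational curves of anticanonical degree two. Write $V_d$ for a threefold of Picard rank one, index two and degree $d$, and write $g$ for the genus of a threefold of index one. The results of [Gao26, §§8–9], which build on [BL17, CZ23a, CZ23b, KPS18], are as follows.

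- The set $Z(X)$ is not dense for $V_3$ and for $g=7,8,9$. It is potentially dense for $V_4$ and dense for $V_5$.
- It is not dense for *general* members of the families $V_1$, $V_2$, $g=3,4,5,6$, and for general non-split threefolds of type No. 2–6.
- It is dense for a model of the Mukai–Umemura threefold. For special Gushel–Mukai threefolds, potential density is obtained only conditionally.
- The cases $g=2,10,12$ and No. 2–21 are otherwise left open.

Our first result classifies the conics on every member of every family of geometric Picard rank one. By a *double $V_d$* we mean a double cover of $V_d$ branched along a smooth anticanonical divisor. A double $V_4$ has genus 5, and a double $V_5$ is the same thing as a special Gushel–Mukai threefold. We call $X$ *hyperelliptic* if it is a sextic double solid ($g=2$) or a double quadric ($g=3$).

**Theorem 1 (Covering families of conics).** *Let $X$ be a smooth complex Fano threefold of Picard rank one, and let $S$ be the parameter surface of a covering family of anticanonical conics. Then one of the following holds.*

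1. *$S$ is rational. Either $X=V_5$, or $g=12$, or $X$ is a double $V_5$ and $S$ parametrizes inverse images of lines.*
2. *$S$ is birational to an abelian surface. Either $X=V_4$, or $g=10$, or $X$ is a double $V_4$ and $S$ parametrizes inverse images of lines.*
3. *$S$ has irregularity at least three.*
4. *$X$ is hyperelliptic, $S$ parametrizes inverse images of lines, and $S$ is of general type.*

Together with Faltings' theorem, this gives the following.

**Theorem 2 (Non-density).** *Let $X$ be a smooth Fano threefold over a number field $F$ with $\rho_F(X)=1$. If $Z(X)$ is Zariski dense, then $X_{\overline F}$ is one of the following:*

1. *$V_5$, a double $V_5$, a threefold of genus 12, or a threefold of type No. 2–21;*
2. *$V_4$, a double $V_4$, or a threefold of genus 10;*
3. *a sextic double solid or a double quadric.*

*The Bombieri–Lang conjecture for surfaces excludes case (3).*

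Thus $Z(X)$ is unconditionally non-dense for every smooth quartic threefold, every quartic double solid, and every ordinary Gushel–Mukai threefold. Theorem 1(4) also shows that Bombieri–Lang gives a negative answer to [Gao26, Question 8.4], for every smooth branch sextic.

Next we show that every threefold in case (1) really occurs.

**Theorem 3 (Density).** *Let $X$ be a smooth Fano threefold over $F$ with $\rho_F(X)=1$.*

1. *Suppose that $X_{\overline F}$ has genus 12 or is of type No. 2–21. Then $Z(X)$ is Zariski dense if and only if $X$ contains an anticanonical conic isomorphic to $\mathbb P^1_F$. In particular, $Z(X)$ is potentially dense.*
2. *If $X_{\overline F}$ is a double $V_5$, then $Z(X)$ is potentially dense.*
3. *For distinct $t_1,\dots,t_6\in F$, the geometric exceptional set of the double $V_4$*
$$\sum x_i^2=\sum t_ix_i^2=0,\qquad w^2=\sum t_i^2x_i^2$$
*is potentially dense.*

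Part (2) removes the conjectural hypothesis from [Gao26, Remark 8.8]. An argument of Browning and Loughran [BL17] turns density into a statement about counting.

**Corollary 4.** *Let $X$ be any threefold in Theorem 3, and let $K/F$ be a finite extension such that $\rho_K(X_K)=1$ and $Z(X_K)$ is dense. For every nonempty open subset $X^\circ\subset X_K$, there is an anticanonical height for which the Manin–Peyre asymptotic fails on $X^\circ$.*

We do not prove the Manin–Peyre asymptotic on the complement of $Z(X)$. We also do not decide potential density in genus 10 or for an arbitrary double $V_4$. In these two cases, our results make it equivalent to potential density of rational points on a conic bundle over an abelian surface, which Campana's conjecture on special varieties [Cam04] predicts. Assuming that conjecture and Bombieri–Lang, the threefolds of geometric Picard rank one with potentially dense $Z(X)$ are exactly the six types in Theorem 1(1)–(2).

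The proof of Theorem 1 starts from the infinitesimal Abel–Jacobi map, computed as in Clemens–Griffiths [CG72] and Welters [Wel81]. See also [LT21, §7] for general threefolds of index one. The additional observation is that irregularity two forces the planes of all the conics to pass through one point. For the Gushel–Mukai case of Theorem 3, we pass to a cover with three genus one fibrations. There we propagate rational points, in the spirit of Swinnerton-Dyer's work [SD13] on surfaces with two such fibrations.

Section 1 collects the reductions. Sections 2 and 3 prove Theorem 1. Section 4 contains the density arguments in geometric Picard rank one, and Section 5 treats non-split threefolds. Section 6 completes the proofs of the arithmetic results.

## 1. Generalities

### 1.1. Covering families

An anticanonical conic on $X$ is a geometrically integral curve $C$ with geometrically rational normalization and $-K_X\cdot C=2$. The closure of the locus of such curves in the Chow variety of $X_{\overline F}$ has finitely many irreducible components. A component $S$ whose members cover $X_{\overline F}$ is a *covering family*. We write $U\subset S\times X$ for its incidence variety, and $q(S)$ for the irregularity of a smooth projective model of $S$.

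We use the following standard facts [Kol96, II.3.7, II.3.10]. The normalization $f:\mathbb P^1\to X$ of a general member of $S$ is free. Hence $f^*T_X\simeq\mathcal O(2)\oplus\mathcal O^{\oplus2}$ and $\dim S=2$. Moreover:

$$\text{a general member of $S$ avoids any given closed subset of codimension at least two.}\tag{1.1}$$

### 1.2. The conic contribution

For the definition of $Z(X)$, see [LST22, Definition 5.1] or [Gao26, Definition 1.7]. It is *potentially dense* if $Z(X_K)$ is Zariski dense for some finite extension $K/F$.

**Lemma 1.1.** *Suppose that $\rho_F(X)=1$ and that $X_{\overline F}$ is not a product. Then $Z(X)$ is Zariski dense if and only if there is a covering family, defined over $F$, for which $U(F)$ is Zariski dense in $U$.*

*Proof.* Every $F$-point in a suitable dense open subset of $U$ gives a smooth $F$-point on a conic defined over $F$. The normalization of this conic is $\mathbb P^1_F$, with the same invariants $(a,b)=(1,1)$ as $X$. The point therefore belongs to $Z(X)$. This proves sufficiency.

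For the converse, we use [Gao26, Proposition 5.2 and Remark 5.3]. Outside a proper closed subset, $Z(X)$ is a union of sets $f(Y(F))$. Here $Y$ is smooth, projective and geometrically integral, and it has a rational fibration over $F$ whose general geometric fibres map birationally onto anticanonical conics.

The members of non-covering components, and the cycles lying in two distinct covering families, sweep out a proper closed subset of $X$. Suppose that $f(Y)$ is not contained in it. Then the conics coming from $Y$ lie in a unique covering family, which is therefore defined over $F$. So $f$ lifts to a rational map $Y\dashrightarrow U$. By the Lang–Nishimura lemma applied over $X$, the set $f(Y(F))$ lies in the image of $U(F)$. There are finitely many covering families and $\dim U=3$, so density of $Z(X)$ forces density of some $U(F)$. ∎

**Lemma 1.2** ([Gao26, Lemma 8.1]). *If $S$ is defined over $F$ and $q(S)\ge3$, then $S(F)$ is not Zariski dense.*

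*Proof.* If $S(F)$ were dense, Faltings' theorem [Fal94] would make the Albanese map of a smooth model surjective. This would give $q(S)\le2$. ∎

### 1.3. Conic bundles with small discriminant

Kollár and Mella [KM17] prove that, over any field of characteristic different from two, a conic bundle over $\mathbb P^1$ with a rational point and at most seven singular geometric fibres is unirational.

**Lemma 1.3.** *Let $S$ be $\mathbb P^2_F$ or a smooth quadric surface over $F$. Let $U^\circ\to S^\circ$ be a smooth family of conics over an open subset of $S$. Suppose that the one-dimensional part of $S\setminus S^\circ$ has degree at most seven. If $U^\circ(F)\neq\varnothing$, then $U^\circ$ is unirational over $F$.*

*Proof.* Choose a general pencil of hyperplane sections of $S$ through the image of a point of $U^\circ(F)$. Its generic member is isomorphic to $\mathbb P^1_k$, where $k=F(t)$, and meets $S\setminus S^\circ$ in at most seven geometric points.

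The restriction of $U^\circ$ to this curve extends to a conic bundle over $\mathbb P^1_k$ with at most seven singular geometric fibres. The chosen point gives it a $k$-point, so it is unirational over $k$. Its function field is $F(U^\circ)$. ∎

## 2. One-forms on the parameter surface

In this section and the next we work over $\mathbb C$. Let $S$ be a covering family on a smooth Fano threefold $X$, with general member $C$. Fix a line bundle $H$ and a subspace $E\subset H^0(X,H)$, and let $\varphi:X\dashrightarrow\mathbb P^N$ be the associated map. We impose three conditions.

**(A1)** $X$ is the zero scheme of a section of a vector bundle $\mathcal N$ of rank $c$ on a smooth variety $Y$ of dimension $c+3$, not necessarily complete, and
$$\mathcal N|_X\otimes\omega_X\simeq\bigoplus_{j=1}^cH^{\otimes m_j},\qquad m_j\ge1 .$$

**(A2)** The map $\varphi$ is defined along $C$ and sends it isomorphically onto a line or a smooth conic. In the first case $\dim\varphi(X)\ge2$. In the second case $\varphi$ is a finite morphism.

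**(A3)** The normal bundle $N_{C/Y}$ is ample.

Put $W=\bigoplus_j\operatorname{Sym}^{m_j}E$, and let $\widetilde S$ be a smooth projective model of $S$. Define
$$\alpha:W\longrightarrow H^0(X,\mathcal N\otimes\omega_X)\longrightarrow H^1(X,T_X\otimes\omega_X)=H^1(X,\Omega^2_X)\longrightarrow H^0(\widetilde S,\Omega^1).$$
The second arrow is the connecting map of the sequence $0\to T_X\to T_Y|_X\to\mathcal N|_X\to0$ twisted by $\omega_X$. The last arrow is pullback to a smooth model of $U$, followed by pushforward to $\widetilde S$.

**Proposition 2.1.** *Under (A1)–(A3), we have $q(S)\ge2$. If $q(S)=2$, then the linear spans of the curves $\varphi(C)$ pass through a common point $p$, and $\alpha$ is surjective and factors through the evaluation map $W\to\mathbb C^c$ at $p$. In particular, $q(S)\ge3$ when $c=1$.*

*Proof.* Write $N=N_{C/X}\simeq\mathcal O_C^{\oplus2}$. The cotangent space of $\widetilde S$ at $[C]$ is
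$$H^0(C,N)^\vee=H^1(C,N^\vee\otimes\omega_C)=H^1(C,N\otimes\omega_X).$$
Given a class in $H^1(X,\Omega^2_X)$, the value at $[C]$ of the associated one-form is its image under the natural map $\Omega_X^2|_C\to N^\vee\otimes\omega_C$; see [Wel81, §2]. Under the identification $\Omega^2_X=T_X\otimes\omega_X$, this map is the projection $T_X|_C\otimes\omega_X\to N\otimes\omega_X$.

The tangent sequence of $X\subset Y$, restricted to $C$, maps onto
$$0\longrightarrow N\longrightarrow N_{C/Y}\longrightarrow\mathcal N|_C\longrightarrow0 .$$
Hence the map $\alpha_C$ obtained by evaluating $\alpha$ at $[C]$ is the composite
$$W\longrightarrow H^0(C,\mathcal N\otimes\omega_X)\longrightarrow H^1(C,N\otimes\omega_X).\tag{2.1}$$
The first arrow is surjective because lines and conics are projectively normal. By (A3), every summand of $N_{C/Y}\otimes\omega_X$ has degree at least $-1$. So $H^1(C,N_{C/Y}\otimes\omega_X)=0$, and the second arrow is surjective too. Thus $\alpha_C$ has rank two, and $q(S)\ge2$.

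Suppose that $q(S)=2$. Then $\alpha$ is surjective and $\ker\alpha=\ker\alpha_C$ for every general $C$. By (2.1), this fixed kernel contains every tuple of forms vanishing on the span $\langle\varphi(C)\rangle$.

Let $I$ be the intersection of these spans as $C$ varies over the general members of $S$. The ideal of $I$ is the sum of the ideals of the spans. Therefore $\alpha$ factors through restriction to $I$. Since all $m_j\geq1$ and $\alpha\neq0$, the space $I$ is nonempty.

It remains to show that $I$ contains no line $\ell$. If the curves $\varphi(C)$ are lines, they would all equal $\ell$, contrary to $\dim\varphi(X)\geq2$. If they are conics, each would meet $\ell$. Then $C$ would meet $\varphi^{-1}(\ell)$, which has dimension at most one, contrary to (1.1). So $I$ is a point $p$. Finally, a surjection from $\mathbb C^c$ onto a plane requires $c\geq2$. ∎

## 3. Classification of covering families

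We use the standard models of Fano threefolds from [IP99].

### 3.1. Hypersurfaces

**Proposition 3.1.** *We have $q(S)\ge3$ in each of the following cases:*

1. *$X$ is $V_1$, $V_2$, $V_3$ or a quartic threefold;*
2. *$X$ is hyperelliptic, and the general member of $S$ is not the inverse image of a line.*

*Proof.* Let $H$ be the ample generator of $\operatorname{Pic}(X)$, and let $E=H^0(X,H)$. Except for the double quadric, $X$ is a hypersurface in the smooth locus $Y$ of a weighted projective space:

| $X$ | model | $m_1$ |
|---|---|---|
| $V_1$ | $X_6\subset\mathbb P(1^3,2,3)$ | 4 |
| $V_2$ | $X_4\subset\mathbb P(1^4,2)$ | 2 |
| $V_3$ | $X_3\subset\mathbb P^4$ | 1 |
| $g=2$ | $X_6\subset\mathbb P(1^4,3)$ | 5 |
| $g=3$ | $X_4\subset\mathbb P^4$ | 3 |

By the Euler sequence, $T_Y|_C$ is a quotient of an ample bundle, which gives (A3).

In index two we have $H\cdot C=1$. The base locus of $|H|$ is empty or a point, and $C$ avoids it by (1.1). So $\varphi$ maps $C$ isomorphically onto a line. In index one, $\varphi$ is finite and $H\cdot C=2$. Then $C$ maps either isomorphically onto a smooth conic or with degree two onto a line. The latter is impossible for a quartic and is excluded by hypothesis in case (2). Thus (A2) holds.

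For a double cover of a smooth quadric $Q\subset\mathbb P^4$, take $Y$ to be the total space of $\mathcal O_Q(2)$. Then $c=1$ and $m_1=3$. The conic $\varphi(C)$ is a plane section of $Q$, so its normal bundle in $Q$ is ample. The bundle $N_{C/Y}$ is an extension of this normal bundle by $H^{\otimes2}|_C$, and is ample as well.

Proposition 2.1 now applies in every case. ∎

### 3.2. Genera four and five

**Proposition 3.2.** *Suppose that $g=4$ or $5$. Then $q(S)\ge3$, unless $X$ is a double $V_4$ and $S$ parametrizes inverse images of lines.*

*Proof.* Here $X=\{F_1=\dots=F_c=0\}\subset Y=\mathbb P^{c+3}$ has type $(2,3)$ or $(2,2,2)$. Conditions (A1)–(A3) hold with $m_j=\deg F_j-1$.

Suppose that $q(S)=2$, and let $p$ be the point given by Proposition 2.1. Each tuple $(\partial F_j/\partial x_i)_j\in W$ comes from a section of $T_Y(-1)$, so it lies in $\ker\alpha$. Consequently, the Jacobian matrix of $F_1,\dots,F_c$ has rank at most $c-2$ at $p$.

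If $c=2$, Euler's identity shows that $p$ lies on $X$, and then $X$ is singular at $p$. This is impossible.

If $c=3$, we may choose $F_1$ and $F_2$ to be singular at $p$. Smoothness of $X$ then gives $F_3(p)\neq0$. After completing the square, we have $p=[0:\dots:0:1]$ and
$$X=\{Q_1(x)=Q_2(x)=0,\ w^2=Q_3(x)\}.$$
Since $X$ is smooth, both $\{Q_1=Q_2=0\}\subset\mathbb P^5$ and the branch divisor are smooth. So $X$ is a double $V_4$. The plane of $C$ contains $p$, and projection from $p$ therefore maps $C$ with degree two onto a line. ∎

### 3.3. Genus six

**Lemma 3.3.** *Let $M$ be a smooth linear section of $\operatorname{Gr}(2,5)$ of dimension three or four. Let $C\subset M$ be a smooth conic whose plane is not contained in $M$. Then $N_{C/M}$ is ample.*

*Proof.* Let $\mathcal U$ be the tautological subbundle. The restriction $\mathcal U^\vee|_C$ is $\mathcal O(1)^{\oplus2}$ or $\mathcal O\oplus\mathcal O(2)$. In the second case, the subspaces parametrized by $C$ have a common vector. Then $C$ lies in a linear $\mathbb P^3\subset\operatorname{Gr}(2,5)$, and its plane lies in $M$. So the first case holds.

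Since $h^0(C,\mathcal U^\vee)=4$, a nonzero linear form on $\mathbb C^5$ gives a section of $\mathcal U^\vee$ vanishing on $C$. Its zero scheme in $M$ is $\Sigma=M\cap\operatorname{Gr}(2,4)$.

Smoothness of $M$ implies that every nonzero skew form among its linear equations has rank four. No such form vanishes on a four-dimensional subspace. Hence $\Sigma$ is a quadric in $\mathbb P^{\dim M-1}$ which does not contain the plane of $C$.

If $\dim M=3$, then $\Sigma=C$ and $N_{C/M}=\mathcal U^\vee|_C$. If $\dim M=4$, then $C$ is a plane section of $\Sigma$, and $N_{C/M}$ is an extension of $\mathcal U^\vee|_C$ by $\mathcal O_{\mathbb P^1}(2)$. Both bundles are ample. ∎

**Proposition 3.4.** *Suppose that $g=6$. Then $q(S)\ge3$, unless $X$ is a double $V_5$ and $S$ parametrizes inverse images of lines.*

*Proof.* By [DK18, §2], $X$ is either a quadric section of a smooth fourfold $M=\operatorname{Gr}(2,5)\cap\mathbb P^7$ or a double $V_5$. Let $\varphi$ be the anticanonical embedding.

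In the first case take $Y=M$. The planes in $M$ form a family of dimension one [DIM12, §3], and $X$ contains no plane. Since $\dim S=2$, the plane of a general $C$ is not contained in $M$. Lemma 3.3 gives (A3).

In the second case take $Y$ to be the total space of $\mathcal O_{V_5}(1)$. If $C$ is not the inverse image of a line, it maps isomorphically onto a smooth conic $C'\subset V_5$. As $V_5$ contains no plane, $N_{C'/V_5}$ is ample by Lemma 3.3. The bundle $N_{C/Y}$ is an extension of it by $H|_C$, so (A3) holds again.

In both cases $c=m_1=1$, and Proposition 2.1 applies. ∎

### 3.4. Tangent and bitangent lines

**Proposition 3.5.** *Suppose that $X$ is hyperelliptic and that the general member of $S$ is the inverse image of a line. Then $S$ is of general type.*

*Proof.* Let $B=\{f=0\}$ be the branch surface. It is a smooth sextic in $\mathbb P^3$ or a smooth $(2,4)$ complete intersection in $\mathbb P^4$, so it is of general type.

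A general member of $S$ has equation $w^2=f|_\ell$ for a line $\ell\not\subset B$. It is irreducible and rational, so
$$f|_\ell=u^2h,$$
where $h$ is a squarefree binary quadratic form. The form $u$ has degree one for the double quadric and degree two for the sextic double solid. By (1.1), no zero of $u$ stays on a fixed curve in $B$.

If $u$ has only one zero, this zero defines a dominant rational map $S\dashrightarrow B$, and we are done.

Otherwise $B$ is a sextic and $u$ has two distinct zeros $p_1,p_2$. Marking one of them gives a cover $S'\to S$ of degree two, possibly reducible. It comes with a map $\psi:S'\dashrightarrow B$ which is dominant on every component. For
$$Q\in H^0(B,\omega_B)=H^0(\mathbb P^3,\mathcal O(2)),$$
the trace of $\psi^*Q$ is a holomorphic two-form on $\widetilde S$.

At a general point of $\widetilde S$, choose vectors representing $p_1,p_2$ and trivialize $\omega_{\widetilde S}$. The value of the trace is then
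$$\eta_1Q(p_1)+\eta_2Q(p_2),$$
where $\eta_1,\eta_2$ do not depend on $Q$. They are nonzero because $\psi$ is generically étale on every component.

These two-forms therefore define the rational map
$$[C]\longmapsto[\eta_1\,p_1\otimes p_1+\eta_2\,p_2\otimes p_2]\in\mathbb P(\operatorname{Sym}^2\mathbb C^4).$$
The tensor on the right has rank two, and its image is the affine cone over $\ell$. Since $\ell$ determines $C$, the map is generically injective. Hence the canonical map of $\widetilde S$ is birational onto its image. ∎

### 3.5. Proof of Theorem 1

There are no anticanonical conics in index three or four. For $V_4$, $V_5$ and $g\ge7$, the parameter surface is irreducible and is described in [KPS18, Theorem 1.1.1]. It is $\mathbb P^2$ for $V_5$ and $g=12$, and an abelian surface for $V_4$ and $g=10$. For $g=7,8,9$ its irregularity is $7,5,3$, respectively.

On a double $V_4$ or a double $V_5$, the family of inverse images of lines is birational to the surface of lines on $V_4$ or $V_5$. Propositions 3.1, 3.2, 3.4 and 3.5 cover all other families. ∎

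## 4. Zariski dense geometric exceptional sets

### 4.1. Genus twelve

We recall Mukai's model and the description of its conics; see [Kuz97] and [KPS18, Appendix B]. Over $\overline F$, there is a three-dimensional space $A$ of skew forms on a seven-dimensional space $V$, all of whose nonzero members have rank six, such that
$$X=\{\Lambda\in\operatorname{Gr}(3,V):\omega|_\Lambda=0\text{ for all }\omega\in A\}.$$
The conics on $X$ are the curves $C_\omega=\{\Lambda\in X:\ker\omega\subset\Lambda\}$. This identifies their Hilbert scheme with $\mathbb P(A)$.

The next lemma gives the degree of the discriminant on every member of the family.

**Lemma 4.1.** *The singular conics are parametrized by a subset of a plane sextic in $\mathbb P(A)$.*

*Proof.* Fix volume forms on $V$ and $A$. The vector $\kappa=\omega^3\in\bigwedge^6V^\vee\simeq V$ spans $\ker\omega$ and is cubic in $\omega$.

Contraction with $\kappa$ defines a map $A\to V^\vee$ which kills $\omega$. Its second exterior power is an element of
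$$\textstyle\bigwedge^2A^\vee\otimes\bigwedge^2V^\vee\simeq A\otimes\bigwedge^2V^\vee$$
of degree six in $\omega$. It has the form $\omega\otimes\theta$, where $\theta$ is a decomposable two-form of degree five in $\omega$.

For $\beta,\gamma\in A$, contraction with $\kappa$ kills the six-form $\beta\wedge\gamma\wedge\theta$. Therefore
$$\beta\wedge\gamma\wedge\theta=b_\omega(\beta,\gamma)\,\omega^3$$
for a symmetric bilinear form $b_\omega$ on $A$. Its entries are regular on $A\setminus\{0\}$ and homogeneous of degree two, so they are quadratic forms in $\omega$.

Let $N$ be the quotient by $\langle\kappa\rangle$ of the common kernel of the linear forms $\beta(\kappa,\cdot)$, $\beta\in A$. The forms in $A$ descend to $N$, and $C_\omega$ is their zero locus in $\operatorname{Gr}(2,N)$. If $\theta$ vanished, we would have $\dim N\ge5$ and $\dim C_\omega\geq3$. Hence $\theta\ne0$ and $\dim N=4$.

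Up to a nonzero scalar, $b_\omega$ is the pullback to $A$ of the wedge pairing on $\bigwedge^2N^\vee$. Thus $C_\omega$ is a smooth plane section of the quadric $\operatorname{Gr}(2,N)$ exactly when $\det b_\omega\ne0$. The general conic is smooth, so $\det b_\omega$ is a nonzero sextic form. ∎

**Proposition 4.2.** *Suppose that $X/F$ has genus 12 and contains a conic isomorphic to $\mathbb P^1_F$. Then $U$ is unirational over $F$.*

*Proof.* The Hilbert scheme of conics is a form of $\mathbb P^2$ with a rational point, so it is $\mathbb P^2_F$. By Lemma 4.1, we may apply Lemma 1.3 over the locus of smooth conics. ∎

### 4.2. Special Gushel–Mukai threefolds

Let $X\to V_5$ be a double cover with smooth anticanonical branch surface $B$. Let $U$ be the incidence variety of the family of inverse images of lines.

**Proposition 4.3.** *Rational points are potentially dense on $U$.*

*Proof.* **Step 1: three genus one fibrations.** Put $G=\mathrm{PGL}_2$. By [MU83], $V_5$ is geometrically the closure of the $G$-orbit of the binary sextic
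$$o=[xy(x^4-y^4)],$$
whose stabilizer is the octahedral group. Enlarge $F$ so that this description, the double cover, and all elements of the stabilizer are defined over $F$.

Let $D$ be the normal subgroup of order four in the stabilizer. Let $T_1,T_2,T_3$ be the maximal tori containing its three involutions, with $T_1$ diagonal. The stabilizer permutes these tori transitively. Their Lie algebras span that of $G$, so they generate $G$. The normalizer of $T_i$ is $N_i=T_iD$.

The orbit $T_1o=\{[xy(t^4x^4-y^4)]\}$ is an open subset of a line. So, for each $i$, the curves $g\,\overline{T_io}$ form the covering family of lines on $V_5$. Define
$$M=X\times_{V_5}G/D,\qquad p_i:M\longrightarrow G/N_i\quad(i=1,2,3).$$
A fibre of $G/D\to G/N_i$ is isomorphic to $T_i/\mu_2$, with coordinate $s=t^2$. It maps to the corresponding line by $s\mapsto s^2$.

The boundary $V_5\setminus Go$ is a singular irreducible surface, so it meets $B$ in a curve. A general line avoids this curve by (1.1). By Kleiman's transversality theorem, it therefore meets $B$ in two distinct points of the open orbit. Thus a general fibre of $p_i$ has the form
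$$w^2=as^4+bs^2+c,\qquad s\ne0,\qquad ac(b^2-4ac)\ne0.\tag{4.1}$$
This is an open subset of a smooth curve of genus one. In particular, $M$ is geometrically irreducible.

The map $p_1$ and the projection to $X$ give a dominant rational map $M\dashrightarrow U$. It suffices to prove potential density on $M$.

**Step 2: points of infinite order.** Let $\iota$ be the involution $w\mapsto-w$. On the smooth completion of (4.1), the map $P\mapsto[P]-[\iota P]$ to the Jacobian is nonconstant.

By Merel's theorem [Mer96], there is an integer $n\geq1$ which kills all rational torsion points of all elliptic curves over number fields of degree at most $2[F:\mathbb Q]$. Choose a nonempty open subset $M^\circ\subset M$ such that, for every $P\in M^\circ$ and every $i$:

- the fibre of $p_i$ through $P$ is as in (4.1);
- $n([P]-[\iota P])\ne0$ in the Jacobian of that fibre.

The image of $G(F)$ is dense in $G/D$, and $M\to G/D$ has degree two. Hence $M^\circ(K)\ne\varnothing$ for some extension $K/F$ of degree at most two.

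For $P\in M^\circ(K)$, each of the three completed fibres through $P$ is an elliptic curve of positive rank over $K$. Each therefore contains infinitely many points of $M^\circ(K)$.

**Step 3: density.** Let $R$ be a geometric irreducible component of the closure of $M^\circ(K)$ in $M$. The points of $M^\circ(K)$ which lie on $R$ and on no other component are dense in $R$. By Step 2, the three fibres through any such point lie in $R$.

Let $R'\subset G$ be the inverse image of the image of $R$ in $G/D$. It is closed and nonempty. For each $i$, the set $\{g\in R':gT_i\subset R'\}$ is closed and dense in $R'$. Hence $R'T_i=R'$. The three tori generate $G$, so $R'=G$. Therefore $\dim R=3$ and $R=M$. ∎

### 4.3. A family of genus five

The following argument uses the classical geometry of the quadratic line complex [GH78, Chapter 6].

**Proposition 4.4.** *Let $X$ be as in Theorem 3(3), and let $U$ be the incidence variety of the family of inverse images of lines. Then rational points are potentially dense on $U$.*

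*Proof.* Put $Q_k=\sum t_i^kx_i^2$, and write $tx=(t_ix_i)_i$. A point of $V=\{Q_0=Q_1=0\}$ has at least three nonzero coordinates. Vandermonde's determinant then shows that $V$ and $V\cap\{Q_2=0\}$ are smooth.

Rational points are potentially dense on abelian varieties. So there is a finite extension $K/F$ over which the surface of lines on $V$ has dense rational points, and both families of planes on $\{Q_0=0\}$ are defined.

Let $\ell\subset V$ be a $K$-line, and let $\Pi$ be the plane of the first family containing it. Since $V$ contains no plane, $Q_1|_\Pi$ defines a pair of $K$-lines $\ell+\ell'$. Choose a $K$-point $x\in\ell\cap\ell'$. It is orthogonal to $\Pi$ with respect to $Q_1$, so $tx$ is orthogonal to $\Pi$ with respect to $Q_0$. As $\Pi$ is maximal isotropic, $tx$ belongs to its affine cone. Hence
$$Q_2(x)=Q_0(tx)=0 .$$
Thus the conic above $\ell$ contains the $K$-point $(x,0)$. For general $\ell$ this conic is smooth, hence isomorphic to $\mathbb P^1_K$. So $U(K)$ is dense. ∎

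## 5. Non-split Fano threefolds

Suppose that $\rho_F(X)=1<\rho(X_{\overline F})$. By [Gao26, Corollary 6], $Z(X)$ can be dense only for types No. 2–6 and No. 2–21.

For both types, $-K_X=H_1+H_2$, where $H_1,H_2$ generate the geometric nef cone and are exchanged by the Galois group. The members of a covering family defined over $F$ therefore have bidegree $(1,1)$.

**Proposition 5.1.** *On any smooth threefold of type No. 2–6, every covering family of bidegree $(1,1)$ has $q(S)\ge3$.*

*Proof.* Let $H=-K_X$, and let $\varphi$ be the finite morphism to $\mathbb P^2\times\mathbb P^2$ followed by the Segre embedding. A rational curve of bidegree $(1,1)$ maps isomorphically onto a smooth conic, so (A2) holds.

If $X$ is a $(2,2)$-divisor, take $Y=\mathbb P^2\times\mathbb P^2$. Then $T_Y|_C$ is ample.

Otherwise $X$ is a double cover of a smooth $(1,1)$-divisor $\Phi$, branched in $|-K_\Phi|$. Take $Y$ to be the total space of $\mathcal O_\Phi(1,1)$. The image of $C$ in $\Phi$ is a complete intersection of divisors of bidegrees $(1,0)$ and $(0,1)$. So $N_{C/Y}$ is an extension of $\mathcal O_{\mathbb P^1}(1)^{\oplus2}$ by $\mathcal O_{\mathbb P^1}(2)$, and is ample.

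In both cases $c=m_1=1$, and Proposition 2.1 applies. ∎

**Proposition 5.2.** *A threefold $X/F$ of type No. 2–21 has a unique covering family of bidegree $(1,1)$. If one of its members is isomorphic to $\mathbb P^1_F$, then $U$ is unirational over $F$.*

*Proof.* We first work over $\overline F$. For $i=1,2$, the system $|H_i|$ presents $X$ as the blow-up of a smooth quadric $Q_i\subset\mathbb P^4$ along a rational normal quartic $\Gamma_i$. The first exceptional divisor has class $2H_1-H_2$. Hence the integral curves of bidegree $(1,1)$ are the strict transforms of lines in $Q_1$ meeting $\Gamma_1$ in a scheme of length one. They are smooth, and they are parametrized by an open subset of the $\mathbb P^1$-bundle
$$S_1=\{(p,\ell):p\in\Gamma_1,\ p\in\ell\subset Q_1\}\longrightarrow\Gamma_1 .$$
This proves uniqueness.

At any other point $(p,\ell)\in S_1$, a limit cycle is the strict transform of $\ell$ plus the exceptional fibre over a point of $\ell\cap\Gamma_1$. There are finitely many possibilities, so Zariski's main theorem shows that $S_1\dashrightarrow S$ is a morphism. It is finite because the cycle determines $\ell$. Thus $S_1$ is the normalization of $S$. By symmetry, it is also a $\mathbb P^1$-bundle over $\Gamma_2$.

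The two rulings are distinct. Otherwise, the strict transforms of the general lines through a general $p\in\Gamma_1$ would all meet a single exceptional fibre over $\Gamma_2$. That fibre is the strict transform of a line $m\subset Q_1$. The lines through $p$ form a quadric cone, so $m$ must pass through $p$. But at most two lines of this cone have any given normal direction to $\Gamma_1$ at $p$. The strict transform of a general one therefore misses that of $m$, a contradiction. Hence $S_1\simeq\mathbb P^1\times\mathbb P^1$.

Projection from $p$ maps $\Gamma_1$ onto a twisted cubic, which meets the image of the tangent hyperplane to $Q_1$ at $p$ in at most three points. So at most three lines of $Q_1$ through $p$ meet $\Gamma_1$ in length greater than one. The same holds for the other ruling. The curve of singular conics in $S_1$ thus has bidegree at most $(3,3)$.

Over $F$, the given conic yields a rational point on the normalization of $S$, which is therefore a smooth quadric surface. The curve of singular conics has degree at most six, and Lemma 1.3 applies. ∎

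## 6. Proofs of the arithmetic results

*Proof of Theorem 2.* Suppose that $Z(X)$ is dense. By [Gao26, Corollary 6], either $X$ has geometric Picard rank one, or it is of type No. 2–6 or No. 2–21. Lemma 1.1 gives a covering family $S$ over $F$ with $S(F)$ dense, and Lemma 1.2 gives $q(S)\le2$.

Proposition 5.1 excludes No. 2–6, and Theorem 1 leaves exactly the stated list. If $X$ is hyperelliptic, Theorem 1 shows that $S$ is of general type. Density of $S(F)$ then contradicts the Bombieri–Lang conjecture. ∎

*Proof of Theorem 3.* In (1), sufficiency follows from Propositions 4.2 and 5.2 together with Lemma 1.1. Conversely, if $Z(X)$ is dense, then $U(F)$ is dense, so some smooth conic has an $F$-point.

In genus 12, such a conic exists after a finite extension. For No. 2–21, let $F'/F$ be the quadratic extension over which the Picard rank becomes two. Since $U$ is geometrically integral, Hilbert's irreducibility theorem gives a closed point on a smooth fibre whose residue field $K$ is linearly disjoint from $F'$. Then $\rho_K(X_K)=1$, and the criterion applies over $K$.

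Parts (2) and (3) follow from Propositions 4.3 and 4.4, again by Lemma 1.1. ∎

*Proof of Corollary 4.* We follow [BL17]. By Lemma 1.1, some anticanonical conic $C$ with normalization $\mathbb P^1_K$ meets $X^\circ$. Fix an anticanonical height $\mathsf H$. By Schanuel's theorem, there is $c_0>0$ such that $C\cap X^\circ$ has at least $c_0T$ rational points with $\mathsf H\le T$, for all large $T$.

Fix a place $v$ and a number $0<\varepsilon<1$. The compact set $C(K_v)$ has measure zero in $X(K_v)$. Choose a continuous function $u:X(K_v)\to[\varepsilon,1]$ which equals $\varepsilon$ on $C(K_v)$ and equals $1$ outside a set of measure at most $\varepsilon$.

Then $u\mathsf H$ is an anticanonical height. Its Tamagawa measure is $u^{-1}$ times that of $\mathsf H$, so its Peyre constant is bounded independently of $\varepsilon$. On the other hand, $X^\circ$ has at least $c_0T/\varepsilon$ rational points with $u\mathsf H\le T$, for large $T$. Since $\rho_K(X_K)=1$, the predicted count is Peyre's constant times $T$. This prediction fails when $\varepsilon$ is small. ∎

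## References

[BL17] T. D. Browning and D. Loughran, *Varieties with too many rational points*, Math. Z. 285 (2017).

[BT96] V. V. Batyrev and Y. Tschinkel, *Rational points on some Fano cubic bundles*, C. R. Acad. Sci. Paris 323 (1996).

[Cam04] F. Campana, *Orbifolds, special varieties and classification theory*, Ann. Inst. Fourier 54 (2004).

[CG72] C. H. Clemens and P. A. Griffiths, *The intermediate Jacobian of the cubic threefold*, Ann. of Math. 95 (1972).

[CZ23a] P. Corvaja and F. Zucconi, *Quartic surface, its bitangents and rational points*, Épijournal Géom. Algébrique 7 (2023).

[CZ23b] P. Corvaja and F. Zucconi, *On integral points of some Fano threefolds and their Hilbert schemes of lines and conics*, Rend. Circ. Mat. Palermo 72 (2023).

[DIM12] O. Debarre, A. Iliev and L. Manivel, *On the period map for prime Fano threefolds of degree 10*, J. Algebraic Geom. 21 (2012).

[DK18] O. Debarre and A. Kuznetsov, *Gushel–Mukai varieties: classification and birationalities*, Algebr. Geom. 5 (2018).

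[Fal94] G. Faltings, *The general case of S. Lang's conjecture*, Barsotti Symposium in Algebraic Geometry, Academic Press, 1994.

[FMT89] J. Franke, Y. I. Manin and Y. Tschinkel, *Rational points of bounded height on Fano varieties*, Invent. Math. 95 (1989).

[Gao26] R. Gao, *The geometric exceptional set for Fano threefolds*, arXiv:2610.23024.

[GH78] P. Griffiths and J. Harris, *Principles of algebraic geometry*, Wiley, 1978.

[IP99] V. A. Iskovskikh and Y. G. Prokhorov, *Fano varieties*, Encyclopaedia Math. Sci. 47, Springer, 1999.

[KM17] J. Kollár and M. Mella, *Quadratic families of elliptic curves and unirationality of degree 1 conic bundles*, Amer. J. Math. 139 (2017).

[Kol96] J. Kollár, *Rational curves on algebraic varieties*, Springer, 1996.

[KPS18] A. Kuznetsov, Y. Prokhorov and C. Shramov, *Hilbert schemes of lines and conics and automorphism groups of Fano threefolds*, Jpn. J. Math. 13 (2018).

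[Kuz97] A. Kuznetsov, *Fano threefolds $V_{22}$*, MPIM preprint, 1997.

[LST22] B. Lehmann, A. K. Sengupta and S. Tanimoto, *Geometric consistency of Manin's conjecture*, Compos. Math. 158 (2022).

[LT21] B. Lehmann and S. Tanimoto, *Rational curves on prime Fano threefolds of index 1*, J. Algebraic Geom. 30 (2021).

[Mer96] L. Merel, *Bornes pour la torsion des courbes elliptiques sur les corps de nombres*, Invent. Math. 124 (1996).

[MU83] S. Mukai and H. Umemura, *Minimal rational threefolds*, Lecture Notes in Math. 1016, Springer, 1983.

[Pey95] E. Peyre, *Hauteurs et mesures de Tamagawa sur les variétés de Fano*, Duke Math. J. 79 (1995).

[Pey03] E. Peyre, *Points de hauteur bornée, topologie adélique et mesures de Tamagawa*, J. Théor. Nombres Bordeaux 15 (2003).

[SD13] P. Swinnerton-Dyer, *Density of rational points on certain surfaces*, Algebra Number Theory 7 (2013).

[Wel81] G. E. Welters, *Abel–Jacobi isogenies for certain types of Fano threefolds*, Mathematical Centre Tracts 141, Amsterdam, 1981.
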